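\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\F}{\mathcal F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\DD}{\mathsf D}
\DeclareMathOperator{\diver}{div}
\allowdisplaybreaks

\title[Schauder estimates without $\mu$-ellipticity]{Schauder estimates without $\mu$-ellipticity\\ at linear and nearly linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bounded, vector-valued minimizers of double phase integrals are locally Lipschitz for $q<1+\alpha$ as soon as the first phase is superlinear. No lower bound on its second derivative is needed, and its coefficient may be just Dini continuous. For $q=1+\alpha$ minimizers can be discontinuous. At linear growth the threshold is $q=2-\mu+\alpha$.
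\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
This paper removes $\mu$-ellipticity from the Schauder theory of slowly growing radial integrals, and extends that theory to linear growth with sharp exponents. The model is
\begin{equation}\label{model}
\mathcal L(v;\Omega):=\int_\Omega \cc(x)L(|Dv|)+a(x)|Dv|^q\dx,\qquad v\colon\Omega\subset\R^n\to\R^N,
\end{equation}
where $n\ge2$, $N\ge1$, $q>1$, the coefficients $\cc>0$ and $a\ge0$ are continuous, and
\begin{equation}\label{L}
\begin{cases}
\ L\in C^1[0,\infty)\text{ is convex and nondecreasing},\quad L(0)=0<L'(1),\\
\ t\mapsto t^{-\Lambda}L'(t)\text{ is nonincreasing on }[1,\infty)\text{ for some }\Lambda\ge1.
\end{cases}
\end{equation}
The second line is the usual upper bound $tL''\le\Lambda L'$. Nothing is asked from below, so $L$ may be affine on arbitrarily long intervals. By contrast, the Schauder estimates near linear growth in \cite{DM2,DDP,DDH} require $\mu$-ellipticity, $L''(t)\gtrsim t^{-\mu}$, with $\mu$ below a dimension-dependent threshold close to one.

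\begin{theorem}\label{t1}
Let $L$ satisfy \eqref{L} and $L'(t)\to\infty$ as $t\to\infty$. Assume that $\cc$ is locally Dini continuous and that
\[
a\in C^{0,\alpha}_{\rm loc}(\Omega),\quad \alpha\in(0,1],\qquad q<1+\alpha .
\]
Then every locally bounded local minimizer of $\mathcal L$ is locally Lipschitz continuous.
\end{theorem}

De Filippis, De Filippis \& Piccinini \cite{DDP} reached the range $q<1+\alpha$ for $N=1$, $\cc\equiv1$ and $\mu$ close to one. In \cite[Section 1.1]{DDP} they proposed $q<2-\mu+\alpha$ as the formal threshold for general $\mu$, and suggested that nearly linear growth is the limit of Schauder theory with H\"older coefficients. Theorem \ref{t1} shows that $\mu$ plays no role in \eqref{model} when $L$ is superlinear. The next result shows that the theory continues at linear growth, exactly up to the formal threshold. We write $C^s$ for $C^{0,s}$ if $0<s\le1$ and for $C^{1,s-1}$ if $1<s\le2$. Minimizers are now understood in $BV$, see Section \ref{sa}.

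\begin{theorem}\label{t2}
Let $L$ satisfy \eqref{L}, $L'(\infty)=1$, and $\limsup_{t\to\infty}t^{\mu-1}(1-L'(t))>0$ for some $\mu>1$. Assume that
\begin{equation}\label{range}
a\in C^\alpha_{\rm loc}(\Omega),\quad \cc\in C^\beta_{\rm loc}(\Omega),\quad\alpha,\beta\in(0,2],\qquad q<2-\mu+\alpha,\qquad\mu<1+\beta .
\end{equation}
Then every locally bounded local minimizer of $\mathcal L$ is locally Lipschitz continuous.
\end{theorem}

Every $\mu$-elliptic $L$ with $L'(\infty)=1$ satisfies the $\limsup$ condition. In particular Theorem \ref{t2} applies, with $\mu=p+1$, to the area-type integral
\begin{equation}\label{area}
v\mapsto\int_\Omega(1+|Dv|^p)^{1/p}+a(x)|Dv|^q\dx,\qquad p>1,
\end{equation}
when $q+p-1<\alpha\le2$. This is the condition predicted in \cite{DDP}.

Both theorems come from an estimate that does not depend on the double phase form. Consider
\begin{equation}\label{F}
\F(v;\Omega):=\int_\Omega f(x,|Dv|)\dx,\qquad f(x,t):=\int_0^tg(x,s)\dd s,
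\end{equation}
where $g\ge0$ is continuous on $\Omega\times[0,\infty)$ and nondecreasing in $t$. We call $g(x,|Dv|)$ the stress. We assume that, for a nondecreasing function $h\colon[1,\infty)\to(0,\infty)$,
\begin{equation}\label{G}
\frac1\Lambda\le g(x,1)\le\Lambda,\qquad \frac{h(t)}{h(s)}\le\frac{g(x,t)}{g(x,s)}\le\Big(\frac ts\Big)^{\Lambda}\quad\text{for }1\le s\le t .
\end{equation}
Given a ball $B_{2R}\Subset\Omega$ and $\sigma\in(0,1)$, the dependence on $x$ is measured by
\begin{gather*}
\omega(M,r):=\sup\Big\{\log\frac{g(x,t)}{g(y,t)}\colon\ x,y\in\bar B_{2R},\ t\ge M,\ |x-y|\le rt^{-\sigma}\Big\},\\
\DD(M):=M^{-2\sigma}+\int_0^1\omega(M,r)\frac{\dd r}r .
\end{gather*}

\begin{theorem}\label{t3}
Assume \eqref{G}, and let $u$ be a local minimizer of $\F$ with $\|u\|_{L^\infty(B_{2R})}+\F(u;B_{2R})\le U$. There are $c_*\equiv c_*(n,\Lambda,\sigma)$ and $M_*\equiv M_*(n,\Lambda,\sigma,R,U)$ such that
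\[
M\ge M_*,\quad c_*\DD(M)\le1,\quad h(M')\ge e^{c_*\DD(M)}h(M)\quad\Longrightarrow\quad\|Du\|_{L^\infty(B_{R/2})}\le M' .
\]
In particular, $u$ is Lipschitz in $B_{R/2}$ if $h$ is unbounded and $\DD(M)<\infty$ for some $M$.
\end{theorem}

Ellipticity is only needed to pass from boundedness to continuity of the gradient, and then only for bounded values of $t$.

\begin{corollary}\label{cor}
In Theorem \ref{t1} or Theorem \ref{t2}, assume in addition that $\cc$ is locally H\"older continuous, that $L\in C^3(0,\infty)$, and that $0<L'(t)\approx tL''(t)$ and $t^2|L'''(t)|\lesssim L'(t)$ on each interval $(0,T]$, with constants depending on $T$. Then $Du$ is locally H\"older continuous.
\end{corollary}

We turn to sharpness. Theorem \ref{t1} fails for $q>1+\alpha$ by \cite[Theorem 4]{DDP}. The case $q=1+\alpha$ is left undecided in the closing remark of \cite{DDP}. There the Lavrentiev phenomenon is absent, and for the integrand $|z|^p+a(x)|z|^q$ with $p>1$ the corresponding endpoint $q=p+\alpha$ is regular \cite{CM,BCM}. Nevertheless, regularity fails.

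\begin{theorem}\label{t4}
Let $\alpha\in(0,1)$, $q=1+\alpha$, $\cc\equiv1$, and
\[
L(t)=t\log(1+\log(1+t))\qquad\text{or}\qquad L(t)=t\log^\theta(1+t),\quad0<\theta<1-\alpha .
\]
There are a disc $B\subset\R^2$, a coefficient $0\le a\in C^{0,\alpha}(B)$ vanishing only at the centre, and a bounded scalar local minimizer of $\mathcal L$ that is essentially discontinuous at the centre.
\end{theorem}

\begin{theorem}\label{t5}
Let $L$ be strictly convex and satisfy \eqref{L}, $L'(0)=0$, and $0<1-L'(t)\le\Lambda t^{1-\mu}$ for $t>0$, where $\mu>1$. Suppose that either $\cc\equiv1$, $a=|x_1|^\alpha$ and $q>2-\mu+\alpha$, or $\cc=1+|x_1|^\beta$, $a\equiv0$ and $\mu>1+\beta$. Then $\mathcal L$ has a bounded local minimizer in $B_1(0)$ that jumps across $\{x_1=0\}$.
\end{theorem}

Three comments describe the scope of these results.
\begin{itemize}
\item The first integrand in Theorem \ref{t4} is one of the models of \cite{DDP}. Hence the strict inequality $q<1+\alpha$ cannot be relaxed, either in Theorem \ref{t1} or in \cite[Theorem 2]{DDP}.
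\item The bound $\alpha\le2$ in \eqref{range} is natural. If $p+q>3$, then \eqref{area} has a discontinuous minimizer for the smooth coefficient $a=x_1^2$.
\item We do not treat equality in \eqref{range}, nor the exponents $\theta\ge1-\alpha$ in Theorem \ref{t4}. As in \cite{DDP}, minimizers are assumed bounded. As in \cite{DDH}, integrands are radial, so the nonradial scalar integrands and the obstacles of \cite{DDP} are not covered.
\end{itemize}

Gradient bounds for nonuniformly elliptic equations with smooth ingredients go back to Bombieri, De Giorgi \& Miranda \cite{BDM}, Ladyzhenskaya \& Ural'tseva \cite{LU} and Marcellini \cite{Ma}. Autonomous integrals of slow growth were studied by Fuchs \& Mingione \cite{FM}, Bildhauer \cite{Bi} and Marcellini \& Papi \cite{MP}. Beck \& Schmidt \cite{BS} treated \eqref{area} for $a\equiv0$, $p<2$ and $N\ge1$. De Filippis \cite{DF} and Gmeineder \cite{Gm} recently found autonomous counterexamples for $\mu>3$. That coefficients can create jumps at linear growth was discovered by Giaquinta, Modica \& Sou\v cek \cite{GMS}, see also \cite{Bi,FPS}; Theorem \ref{t5} is a direct variant of their example.

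Double phase integrals were introduced by Zhikov \cite{Z}, and counterexamples based on the Lavrentiev gap are in \cite{ELM,BDS,DDP}. When $tg_t\approx g$, their regularity theory is due to Baroni, Colombo \& Mingione \cite{CM,BCM}, and H\"ast\"o \& Ok \cite{HO} extended it to general integrands. Our $\omega$ is a relative of the continuity conditions in \cite{HO}. Dini coefficients for the $p$-Laplace system were treated by Kuusi \& Mingione \cite{KM}.

Nonuniformly elliptic Schauder theory was established by De Filippis \& Mingione \cite{DM1,DM3}, who reached nearly linear growth in \cite{DM2}. The closest result for systems is by De Filippis, De Filippis \& H\"ast\"o \cite{DDH}. It concerns superlinear integrands with H\"older coefficients and $\mu$ close to one. In the double phase case it requires $q<1+\alpha/n$, without assuming boundedness.

\subsection{Technical novelties}
The proof of the Lipschitz bound uses neither frozen problems nor fractional differentiation.
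\begin{itemize}
\item \emph{Changing the integrand only for large gradients.} We leave $g$ untouched for $t\le M$ and multiply it by a factor $1+O(\eps)$ for $t>M$. This is enough both to make it smooth in $x$ and to give it artificial ellipticity. The comparison error is $\eps$ times the energy carried by $\{|Du|>M\}$, rather than $\eps$ times the whole energy.
\item \emph{A barrier for the gradient.} Part of the artificial ellipticity is concentrated in a band $M\le t\le e^\eps M$. We prove that the gradient of the comparison map cannot cross this band. The ingredients here are classical: the differential identity of Bernstein and Uhlenbeck \cite{U}, testing with the solution times a function of its gradient \cite{LU,Bi}, and De Giorgi's iteration. That only large gradients matter for Lipschitz bounds is an idea of Chipot \& Evans \cite{CE}.
\item \emph{An iteration on the stress.} Each comparison halves the energy above the current level, while the stress level grows by a factor $1+O(\eps)$. This cost is linear in $\eps$, so the costs add up to a Dini integral. The gradient level may grow enormously in one step, and this does no harm.
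\end{itemize}

\subsubsection*{Outline of the paper} Section \ref{pre} contains notation and assumptions, and Section \ref{lav} the approximation of minimizers. Section \ref{bar} proves the gradient barrier. Section \ref{sch} carries out the comparison and the iteration. Section \ref{pf} deduces Theorems \ref{t1}--\ref{t3} and Corollary \ref{cor}. Section \ref{sharp} contains the counterexamples.

\section{Preliminaries}\label{pre}
\subsection{Notation}
The letter $c\ge1$ denotes constants that may change from line to line, and balls in the same formula are concentric. Matrices carry the Euclidean norm, and repeated indices are summed. The letter $t$ stands for the length of the gradient variable. We use the logarithmic variables
\[
w:=\log t,\qquad\gamma(x,w):=\log g(x,e^w),
\]
and pass freely from $t$ to $w$. The functions $\tilde f,\tilde\gamma$ are related to $\tilde g$ as $f,\gamma$ are to $g$. Given $\sigma\in(0,1)$ and $r\in(0,1]$, we set
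\begin{equation}\label{par}
\lambda:=\frac{1-\sigma}2,\qquad b:=2+\frac{8n+6}\lambda,\qquad\ell:=\frac{t^\sigma}r .
\end{equation}

\subsection{Tools for uniformly elliptic systems}
We call $g$ \emph{regular} on a ball $B$ if $\gamma\in C^\infty(\bar B\times\R)$, $\partial_w\gamma>0$, and, for some $W$, $\partial_w\gamma=1$ when $w\le-W$ and $\partial_w\gamma=\Lambda$ when $w\ge W$. Then $f(x,|z|)$ is a smooth, nondegenerate radial integrand with standard $(\Lambda+1)$-growth.

\begin{lemma}\label{uhl}
Let $g$ be regular on $B$ and $v_0\in W^{1,\infty}(B,\R^N)$. The unique minimizer $v$ of $\F(\cdot;B)$ in $v_0+W^{1,\Lambda+1}_0(B,\R^N)$ is smooth in $B$, and $\|v\|_{L^\infty}\le\|v_0\|_{L^\infty}$.
\end{lemma}
Smoothness follows from Uhlenbeck's theorem with coefficients \cite{U,GM} and linear Schauder theory. The $L^\infty$-bound holds because projecting onto a ball of $\R^N$ does not increase $|Dv|$. The next lemma is from \cite{DSV} and is used only for Corollary \ref{cor}.

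\begin{lemma}\label{dsv}
Let $\varphi\in C^1[0,\infty)\cap C^3(0,\infty)$ satisfy $\varphi(0)=0$, $0<\varphi'\approx t\varphi''$ and $t^2|\varphi'''|\lesssim\varphi'$ on $(0,\infty)$. Set $\mathsf A(z):=\varphi'(|z|)z/|z|$ and $V(z):=(\varphi'(|z|)/|z|)^{1/2}z$. Then
\[
\langle\mathsf A(z_1)-\mathsf A(z_2),z_1-z_2\rangle\approx|V(z_1)-V(z_2)|^2\approx\varphi''(|z_1|+|z_2|)|z_1-z_2|^2 .
\]
Moreover, every minimizer $v$ of $\int_{B_s}\varphi(|Dv|)\dx$ satisfies, for $\varrho\le s$,
\[
\fint_{B_\varrho}|V(Dv)-(V(Dv))_{B_\varrho}|^2\dx\le c\Big(\frac\varrho s\Big)^{\delta_0}\fint_{B_s}|V(Dv)|^2\dx .
\]
All constants, and $\delta_0>0$, depend only on $n$, $N$ and the constants in the assumptions.
\end{lemma}

We also use the following fact about nonnegative sequences, proved by induction:
\begin{equation}\label{dg}
m_{i+1}\le P4^im_i^{1+1/n},\quad m_0\le P^{-n}4^{-n^2}\quad\Longrightarrow\quad m_i\le4^{-ni}m_0 .
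\end{equation}

\subsection{Structural assumptions}\label{sa}
Assume \eqref{G}. For $v\in BV_{\rm loc}(\Omega,\R^N)$, with $Dv=\nabla v\dx+D^sv$, and a Borel set $E$, we put
\[
\F(v;E):=\int_Ef(x,|\nabla v|)\dx+\int_Eg(x,\infty)\dd|D^sv|,\qquad g(x,\infty):=\sup_tg(x,t)\in(0,\infty].
\]
We say that $u$ is a \emph{local minimizer} if, for every ball $B\Subset\Omega$, we have $\F(u;B)<\infty$ and $\F(u;B)\le\F(v;B)$ whenever $v-u$ has compact support in $B$. In the superlinear case this is the usual notion in $W^{1,1}_{\rm loc}$.

The functional $\F$ is the increasing limit, as $T\to\infty$, of those associated with the continuous integrands of linear growth
\[
f_T(x,t):=\int_0^tg(x,\min\{s,T\})\dd s .
\]
By Reshetnyak's theorem \cite[Theorem 2.38]{AFP}, it is therefore lower semicontinuous on open sets with respect to weak$^*$ convergence in $BV$.

All the information on the $x$-dependence enters through the following notion.

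\begin{definition}\label{def}
Let $B_{2R}\Subset\Omega$, $\sigma\in(0,1)$ and $M,\Lambda_1\ge1$. A nondecreasing function $\eps(\cdot)$ on $(0,1]$ with $\eps(r)\ge r^2M^{-2\sigma}$ is a \emph{smoothing modulus above $M$} if the following holds. Whenever $\eps:=\eps(r)\le1$, there are a locally Lipschitz function $\hat\gamma$ and a locally Lipschitz $\R^n$-valued field $\xi$ on $B_{2R}\times[\log M,\infty)$ such that, almost everywhere,
\begin{gather}
|\hat\gamma-\gamma|\le\eps,\qquad0\le\partial_w\hat\gamma\le\Lambda_1,\label{s1}\\
|D_x\hat\gamma-\xi|\le\Lambda_1\eps\ell,\qquad|\xi|^2+|D_x\xi|\le\Lambda_1\eps\ell^2,\qquad|\partial_w\xi|^2\le\Lambda_1\eps\ell^2(\eps+\partial_w\hat\gamma).\label{s2}
\end{gather}
\end{definition}
For Theorems \ref{t1} and \ref{t3} we shall have $\xi=0$. The field $\xi$ serves to exploit exponents $\alpha,\beta>1$ in Theorem \ref{t2}.

\section{Absence of Lavrentiev phenomenon}\label{lav}
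Minimizers need not be unique, so we work with a minimizing sequence that converges to the given one. The mollification argument is the one of \cite{ELM,BGS}.

\begin{lemma}\label{app}
Let $u$ be as in Theorem \ref{t3}, and suppose that $g$ has a smoothing modulus with $\eps(0^+)=0$. Let $u_j:=u*\phi_{\delta_j}$ be standard mollifications, with $R/4>\delta_j\to0$. Then $|u_j|\le U$ on $B_R$ and $\limsup_j\F(u_j;B_R)\le U$. Moreover, if $\varrho\le R$ and $v_j\in u_j+W^{1,1}_0(B_\varrho,\R^N)$, then
\begin{equation}\label{almost}
\limsup_{j\to\infty}\big(\F(u_j;B_\varrho)-\F(v_j;B_\varrho)\big)\le0 .
\end{equation}
\end{lemma}
\begin{proof}
On $B_{3R/2}$ we have $|u_j|\le U$ and $|Du_j|\le T_j:=cU/\delta_j$. We claim that
\begin{equation}\label{close}
g(x,t)\le(1+o(1))g(y,t)+o(1)\qquad\text{uniformly for }|x-y|\le\delta_j,\ t\le T_j .
\end{equation}
For $t\le M$ this is uniform continuity. For $M\le t\le T_j$, use Definition \ref{def} with $r=\delta_jT_j^\sigma\to0$. Then $\ell|x-y|\le1$, and \eqref{s1}--\eqref{s2} give $|\gamma(x,w)-\gamma(y,w)|\le c\sqrt{\eps(r)}\to0$.

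The function $f_{T_j}(x,\cdot)$ is convex, has Lipschitz constant $g(x,T_j)$, and equals $f(x,\cdot)$ on $[0,T_j]$. Jensen's inequality for this function and \eqref{close} yield
\[
f(\cdot,|Du_j|)\le\phi_{\delta_j}*\big[(1+o(1))\F(u;\cdot)+o(1)|Du|\big]\qquad\text{on }B_{3R/2}.
\]
Choose $R'\in(R,3R/2)$ with $\F(u;\partial B_{R'})=0$. Integrating, we get
\begin{equation}\label{limsup}
\limsup_j\F(u_j;B_{R'})\le\F(u;B_{R'})\le U .
\end{equation}
Suppose that \eqref{almost} fails, and extend $v_j$ by $u_j$ outside $B_\varrho$. By \eqref{limsup}, along a subsequence $\F(v_j;B_{R'})\le\F(u;B_{R'})-\tau$ for some $\tau>0$. Since $f(x,t)\ge(t-1)/\Lambda$, a further subsequence converges weakly$^*$ in $BV(B_{R'})$ to a map $v$ that equals $u$ outside $B_\varrho$. Lower semicontinuity gives $\F(v;B_{R'})<\F(u;B_{R'})$, contradicting minimality.
\end{proof}

\section{A barrier for the gradient}\label{bar}
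In this section $g$ is regular on a ball $B_\varrho$, $\kappa:=\partial_w\gamma$, and $v\in C^\infty(B_\varrho,\R^N)$ solves
\begin{equation}\label{el}
\diver\Big(g(x,|Dv|)\frac{Dv}{|Dv|}\Big)=0 .
\end{equation}
Recall the parameters in \eqref{par}.

\begin{proposition}\label{barrier}
For $\sigma\in(0,1)$ and $A\ge1$ there is $M_*\equiv M_*(n,\sigma,A)\ge1$ with the following property. Let $M\ge M_*$, $r\in(0,1]$, $\varrho>r/A$ and $r^2M^{-2\sigma}\le\eps\le1$. Suppose that, for a smooth field $\xi(x,w)$ and all $t\ge M$,
\begin{gather}
g\ge\frac1A,\qquad\frac\eps A\Big(\frac Mt\Big)^{\lambda}\le\kappa\le A,\qquad\kappa\ge1\ \text{ if }\ t\le e^\eps M,\label{k1}\\
|D_x\gamma-\xi|\le A\eps\ell,\qquad|\xi|^2+|D_x\xi|\le A\eps\ell^2,\qquad|\partial_w\xi|^2\le A\eps\ell^2(\eps+\kappa).\label{k2}
\end{gather}
If $|v|\le A$ and
\begin{equation}\label{k3}
\eps\int_{B_\varrho\cap\{|Dv|>M\}}|Dv|\,g(x,|Dv|)\dx\le Ar^b,
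\end{equation}
then $|Dv|\le e^\eps M$ in $B_{\varrho-r/A}$.
\end{proposition}

The proof takes the rest of the section. Constants $c$ depend only on $n,\sigma,A$. Functions of $(x,t)$ are evaluated at $t=|Dv(x)|$, and $D_x$ remains a partial derivative.

\subsection{A differential inequality}
On $\{t>0\}$ define
\[
\nu_i:=\frac{\partial_iv}t\in\R^N,\quad G_{ij}:=\nu_i\cdot\nu_j,\quad H:=tg,\quad\mathsf a:=I-G+\kappa G,\quad Q:=\mathsf aDw\cdot Dw .
\]
The matrix $G$ is nonnegative with trace one. Hence $\min\{1,\kappa\}I\le\mathsf a\le AI$ on $\{t\ge M\}$. From $|\nu|=1$ and the symmetry of $D^2v$ we get
\begin{equation}\label{curl}
\nu_i\cdot\partial_k\nu_i=0,\qquad\partial_k\nu_i-\partial_i\nu_k=\nu_k\partial_iw-\nu_i\partial_kw .
\end{equation}
Multiplying the second identity by $\nu_k$, or squaring it, gives respectively
\begin{equation}\label{kato}
\nu_k\cdot\partial_k\nu_i=((I-G)Dw)_i,\qquad(I-G)Dw\cdot Dw\le2|D\nu|^2 .
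\end{equation}
System \eqref{el} reads $\partial_i(g\nu_i)=0$. It implies
\[
\partial_i\big(\partial_k(g\nu_i)\cdot\partial_kv\big)=\partial_k(g\nu_i)\cdot\partial_{ik}v,\qquad\partial_i(HG_{ij})=g\nu_i\cdot\partial_{ij}v=H\partial_jw .
\]
In the first identity we insert $\partial_k(g\nu_i)=g\big((\kappa\partial_kw+\partial_{x_k}\gamma)\nu_i+\partial_k\nu_i\big)$ and $\partial_{ik}v=t(\nu_i\partial_kw+\partial_k\nu_i)$. We multiply the second one by $\xi_j$. By \eqref{curl}--\eqref{kato}, the results are
\begin{align*}
\diver\big(H(\mathsf aDw+GD_x\gamma)\big)&=H\big(|D\nu|^2+\kappa|Dw|^2+D_x\gamma\cdot Dw\big),\\
\diver(HG\xi)&=H\big(\xi\cdot Dw+G:D_x\xi+G\partial_w\xi\cdot Dw\big).
\end{align*}
Set
\[
\mathsf e:=D_x\gamma-\xi,\qquad\mathcal E:=\frac{\eps M^{2\sigma}}{r^2}\ge1,\qquad\psi:=\Big(\frac tM\Big)^{2\sigma+\lambda}=\Big(\frac tM\Big)^{2-3\lambda}.
\]
On $\{t\ge M\}$, assumptions \eqref{k1}--\eqref{k2} give $(|\mathsf e|^2+|\partial_w\xi|^2)/\kappa+|D_x\xi|\le c\mathcal E\psi$. By \eqref{kato} we have $|D\nu|^2+\kappa|Dw|^2/2\ge Q/2$. Subtracting the two identities and using Young's inequality, we obtain
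\begin{equation}\label{boch}
\diver\big(H(\mathsf aDw+G\mathsf e)\big)\ge H\big(Q/2-c\mathcal E\psi\big)\qquad\text{on }\{t\ge M\}.
\end{equation}

\subsection{Energy estimates on level sets}
Let $w_0:=\log M$. Take $J\ge1$, $r/(AJ)<s\le\varrho$, and $k$ with $w_0\le k<k+\eps/J\le w_0+\eps$. Let $\zeta(w):=\min\{1,J(w-k)_+/\eps\}$. Choose $\eta\in C^1_c(B_s)$ with $0\le\eta\le1$, $\eta=1$ on $B_{s-r/(AJ)}$ and $|D\eta|\le2AJ/r$. Put
\[
m\equiv m(k,s):=\int_{B_s\cap\{w>k\}}H\dx,\qquad X:=\int H\psi\zeta\eta^2\dx,\qquad Z:=X+J^2m,
\]
and $m':=m(k+\eps/J,s-r/(AJ))$. These numbers are finite, and $m'\le X$.

Where $\zeta'\ne0$ we have $t\le eM$ and $\kappa\ge1$. There $|Dw|^2\le Q$ and $\zeta'|\mathsf e|^2\le cJ\mathcal E$. We test \eqref{boch} with $\zeta\eta^2$, and use Young's inequality together with $|\mathsf aDw|^2\le AQ$. This gives
\begin{equation}\label{cacc}
\mathcal I:=\int H\big((\zeta'+\zeta)\eta^2Q+\zeta|D\eta|^2\big)\dx\le c\mathcal EX+c(J\mathcal E+J^2r^{-2})m\le c\mathcal Er^{-2}Z .
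\end{equation}
Let $\Xi:=(\zeta'+\zeta)\eta^2|Dw|+\zeta\eta|D\eta|$. By \eqref{k1},
\[
\kappa|Dw|^2\le AQ,\qquad\frac{\zeta'+\zeta}\kappa\le\frac c\eps\Big(J\mathbf 1_{\{\zeta'\ne0\}}+\zeta\Big(\frac tM\Big)^\lambda\Big).
\]
For any $\phi\ge0$, the Cauchy--Schwarz inequality and \eqref{cacc} therefore yield
\begin{equation}\label{cs}
\int H\phi\,\Xi\dx\le\frac{cM^\sigma}{r^2}Z^{1/2}\bigg(\int H\phi^2\eta^2\Big(J\mathbf 1_{\{\zeta'\ne0\}}+\zeta\Big(\frac tM\Big)^\lambda\Big)\dx\bigg)^{1/2}.
\end{equation}
We use \eqref{cs} twice.

First we test \eqref{el} with $v\psi\zeta\eta^2$. Since $|v|\le A$,
\[
X\le A\int g|D(\psi\zeta\eta^2)|\dx\le\frac{2A}M\int H\phi\,\Xi\dx,\qquad\phi:=\frac{M\psi}t .
\]
Here $\phi^2(t/M)^\lambda=\psi(M/t)^{2\lambda}\le\psi^{1-\lambda}$. By H\"older's inequality, the last integral in \eqref{cs} is at most $cJm+X^{1-\lambda}m^\lambda\le cZ^{1-\lambda}(J^2m)^\lambda$. Hence
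\[
X\le c_1\Theta Z^{1-\lambda/2}(J^2m)^{\lambda/2},\qquad\Theta:=M^{-2\lambda}r^{-2},\qquad c_1\equiv c_1(n,\sigma,A).
\]
In particular $X\le c_1\Theta Z$, so that
\begin{equation}\label{decay}
m'\le2c_1\Theta J^2m\qquad\text{if }c_1\Theta\le1/2 .
\end{equation}
Without any restriction on $\Theta$, adding $J^2m$ to both sides gives
\begin{equation}\label{Z}
Z\le(1+c_1\Theta)^{2/\lambda}J^2m\le cr^{-4/\lambda}J^2m .
\end{equation}

Next we note that $DH=H((1+\kappa)Dw+D_x\gamma)$ and $|D_x\gamma|\le cM^\sigma r^{-1}\psi$. Thus \eqref{cs} with $\phi=1$ gives $\|D(H\zeta\eta^2)\|_{L^1}\le cMr^{-2}Z$. Also, $|B_s\cap\{w>k\}|\le Am$. The inequalities of H\"older and Sobolev, together with \eqref{Z}, now give
\begin{equation}\label{super}
m'\le cm^{1/n}\|H\zeta\eta^2\|_{L^{n/(n-1)}}\le cMr^{-6/\lambda}J^2m^{1+1/n}.
\end{equation}

\subsection{Iteration}
Let $m_0:=m(w_0+\eps/2,\varrho-r/(2A))$. Starting from this level and radius, we apply \eqref{super} with $J=4,8,16,\dots$. By \eqref{dg} we get $m(w_0+\eps,\varrho-r/A)=0$, which is the assertion, provided that
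\begin{equation}\label{start}
cM^nr^{-6n/\lambda}m_0\le1 .
\end{equation}
From \eqref{k3} and $\eps\ge r^2M^{-2}$ we know that $m_0\le m(w_0,\varrho)\le AM^2r^{b-2}$. We distinguish two cases.

If $r\le M^{-\lambda/2}$, the definition of $b$ shows that the left-hand side of \eqref{start} is at most $cM^{n+2}r^{(2n+6)/\lambda}\le c/M$.

If $r>M^{-\lambda/2}$, then $\Theta\le M^{-\lambda}$, so \eqref{decay} is available for large $M$. Starting from $(w_0,\varrho)$, we apply it $K:=\lceil(4n+3)/\lambda\rceil$ times with $J=2K$. This gives $m_0\le cM^{2-\lambda K}\le cM^{-4n-1}$. As $r^{-6n/\lambda}\le M^{3n}$, the left-hand side of \eqref{start} is again at most $c/M$.

Thus \eqref{start} holds for $M\ge M_*(n,\sigma,A)$, and Proposition \ref{barrier} is proved.\qed

\section{Schauder estimates}\label{sch}
In this section $g$ and $u$ are as in Theorem \ref{t3}. We fix a smoothing modulus $\eps(\cdot)$ above some $M\ge1$ with $\eps(0^+)=0$, and let $u_j$ be the maps of Lemma \ref{app}.

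\subsection{Auxiliary integrands}
\begin{lemma}\label{aux}
Let $k\ge\log M$, $r\in(0,1]$, $\eps:=\eps(r)\le1$, $T\ge e^{k+7}$ and $\tau\in(0,1)$. There is a regular $\tilde g$ on $B_R$ such that
\begin{align}
&\tilde g\ge g\quad\text{for }t\ge\tau,&&\tilde g\ge e^\eps g\quad\text{for }t\ge e^{k+3\eps},\label{a1}\\
&\tilde g\le g+\tau\quad\text{for }t\le e^k,&&\tilde g\le e^{8\eps}g\quad\text{for }e^k\le t\le T.\label{a2}
\end{align}
Moreover, $\tilde g$ satisfies \eqref{k1}--\eqref{k2} with $e^{k+4\eps}$ in place of $M$ and a constant $A_0\equiv A_0(\Lambda,\Lambda_1,\sigma)$ in place of $A$. Finally, $\partial_w\tilde\gamma\le A_0$ for $w\ge k+3\eps$.
\end{lemma}
\begin{proof}
Take $\hat\gamma$ and $\xi$ from Definition \ref{def}, and let
\[
\chi(w):=\min\{w-k,6\eps\}-\eps e^{-\lambda(w-k)},\qquad
g_1:=\begin{cases}g&\text{for }w\le k,\\ \max\{g,e^{\hat\gamma+\chi}\}&\text{for }w\ge k.\end{cases}
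\]
Since $\chi(k)=-\eps$, the function $g_1$ is continuous, and it is nondecreasing in $t$. By \eqref{s1},
\[
g\le g_1\le e^{7\eps}g,\qquad\log g_1=\hat\gamma+\chi\ \text{ for }w\ge k+2\eps,\qquad g_1\ge e^\eps g\ \text{ for }w\ge k+3\eps .
\]
Also $\lambda\eps e^{-\lambda(w-k)}\le\chi'\le2$ for $w>k$, and $\chi'\ge1$ on $(k,k+6\eps)$. Thus $g_1$ has all the required properties except regularity, which we now arrange.

Let $W\ge\log T$ be large, and put $\Gamma:=\log\max\{g_1,e^{-W}\}$ for $|w|\le W$. Extend $\Gamma$ affinely in $w$, with slope $1$ for $w<-W$ and slope $\Lambda$ for $w>W$. By \eqref{G}, the inequality $\Gamma\ge\gamma+\eps$ persists for $w>W$. Choose a smooth nondecreasing $\varsigma\colon\R\to[1,2]$ such that $\varsigma'\le1$, $\varsigma'$ has compact support, and $\varsigma'>0$ on $[-W-1,W+1]$. For small $\tau'>0$ define
\[
\tilde\gamma:=\Gamma*\phi+\tau'\varsigma(w),\qquad\tilde\xi:=\xi(x,\min\{w,W\})*\phi .
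\]
Here $\phi$ is a mollifier in $(x,w)$ of radius less than $\min\{\eps,R/2\}$, so concentrated that $|\Gamma*\phi-\Gamma|\le\tau'$ on $\bar B_R\times\R$. This is possible since $\Gamma$ is uniformly continuous on $B_{3R/2}\times\R$.

Then $\tilde g$ is regular and $\Gamma\le\tilde\gamma\le\Gamma+3\tau'$. Taking first $W$ large and then $\tau'$ small gives \eqref{a1}--\eqref{a2}. The bounds \eqref{s2} persist for $w>W$ because $\ell$ is increasing. By Jensen's inequality, they and the bounds on $\partial_w\Gamma$ survive mollification up to absolute factors. The bound $\partial_w\tilde\gamma\ge1$ holds on $[k+4\eps,k+5\eps]$ because $\partial_w\Gamma\ge1$ on $(k+3\eps,k+6\eps)$.
\end{proof}

\subsection{Comparison}
We measure the energy above the level $e^k$ by
\[
\mm(k,\varrho):=\limsup_{j\to\infty}\int_{B_\varrho}\big(f(x,|Du_j|)-f(x,e^k)\big)_+\dx\le U,\qquad\varrho\le R .
\]
\begin{lemma}\label{half}
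Let $c_0:=5\Lambda+38$. There are $A\ge2b/R$ and $M_*$, depending only on $n,\Lambda,\Lambda_1,\sigma,R,U$, with the following property. Suppose that $M\ge M_*$, $k'\ge k\ge\log M$, $r\in(0,1]$, $r/A<\varrho\le R$, and
\[
\eps:=\eps(r)\le\frac1{100},\qquad\mm(k,\varrho)\le U(2r)^b,\qquad h(e^{k'})\ge e^{c_0\eps}h(e^k).
\]
Then $\mm(k',\varrho-r/A)\le\mm(k,\varrho)/2$.
\end{lemma}
\begin{proof}
\emph{Step 1: comparison of energies.} Let $g_j$ be given by Lemma \ref{aux} with $\tau=1/j$ and some $T\ge\|Du_j\|_{L^\infty(B_R)}$. Let $f_j$ be its primitive and $F_j(x,z):=f_j(x,|z|)$. By \eqref{a1}--\eqref{a2},
\begin{equation}\label{fj}
f_j\ge f-\frac\Lambda j,\qquad(f_j-f)(x,t)\le(e^{8\eps}-1)\big(f(x,t)-f(x,e^k)\big)_++\frac{e^k}j\quad\text{for }t\le T .
\end{equation}
Let $v_j$ minimize $\int_{B_\varrho}F_j(x,Dv)\dx$ with boundary datum $u_j$. By Lemma \ref{uhl}, $v_j$ is smooth and $|v_j|\le U$. By convexity,
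\[
\mathcal B_j:=F_j(x,Du_j)-F_j(x,Dv_j)-\langle\partial_zF_j(x,Dv_j),Du_j-Dv_j\rangle\ge0 .
\]
The last term has zero integral by the Euler--Lagrange system. Hence \eqref{almost} and \eqref{fj} give
\begin{equation}\label{key}
\begin{split}
\int_{B_\varrho}\mathcal B_j\dx+\int_{B_\varrho}(f_j-f)(x,|Dv_j|)\dx&\le\int_{B_\varrho}(f_j-f)(x,|Du_j|)\dx+o(1)\\
&\le(e^{8\eps}-1)\mm(k,\varrho)+o(1).
\end{split}
\end{equation}
Both integrals on the left are bounded below by $-o(1)$.

\emph{Step 2: gradient bound for $v_j$.} For $s\ge e^{k+4\eps}$, Lemma \ref{aux} gives
\[
(f_j-f)(x,s)+\frac\Lambda j\ge\int_{e^{-\eps}s}^s(g_j-g)(x,t)\dd t\ge(1-e^{-\eps})^2e^{-A_0}s\,g_j(x,s).
\]
By \eqref{fj} and \eqref{key}, $v_j$ therefore satisfies \eqref{k3} at the level $e^{k+4\eps}$ for large $j$, with a constant $A$ depending only on $A_0,b,U$. We enlarge $A$ so that $A\ge A_0+U+2b/R$, and take $M_*$ from Proposition \ref{barrier}. It follows that
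\[
|Dv_j|\le e^{k+5\eps}\qquad\text{in }B_{\varrho-r/A},\text{ for large }j .
\]

\emph{Step 3: transfer to $u_j$.} By \eqref{G} we have $\Lambda(k'-k)\ge c_0\eps$, so $k'\ge k+5\eps$. Take $x\in B_{\varrho-r/A}$ with $t:=|Du_j(x)|\ge e^{k'}$, and let $s:=|Dv_j(x)|\le e^{k'}$. By \eqref{a2} and \eqref{G},
\[
g_j(x,s)\le e^{8\eps}g(x,e^{k+5\eps})\le e^{(8+5\Lambda)\eps}g(x,e^k)\le e^{-30\eps}g(x,e^{k'}).
\]
We use the Cauchy--Schwarz inequality, the monotonicity of $g_j$ and $g$, and \eqref{a1}, to obtain
\begin{align*}
\mathcal B_j(x)\ge\int_s^t\big(g_j(x,y)-g_j(x,s)\big)\dd y&\ge\int_{e^{k'}}^t\big(g(x,y)-g_j(x,s)\big)\dd y\\
&\ge(1-e^{-30\eps})\big(f(x,t)-f(x,e^{k'})\big).
\end{align*}
Now \eqref{key} yields $(1-e^{-30\eps})\mm(k',\varrho-r/A)\le(e^{8\eps}-1)\mm(k,\varrho)$. This proves the lemma, because $1-e^{-30\eps}\ge2(e^{8\eps}-1)$ for $\eps\le1/100$.
\end{proof}

\subsection{Lipschitz regularity}
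\begin{proposition}\label{lip}
Let $c_*:=200c_0b$, and let $M_*$ be as in Lemma \ref{half}. Suppose that
\[
M\ge M_*,\qquad\int_0^1\eps(r)\frac{\dd r}r\le\DD\le\frac1{c_*},\qquad h(M')\ge e^{c_*\DD}h(M).
\]
Then $u$ is Lipschitz in $B_{R/2}$, with $|Du|\le M'$.
\end{proposition}
\begin{proof}
For $i\ge0$ put $r_i:=2^{-1-i/b}$ and $\eps_i:=\eps(r_i)$. Then $\sum r_i\le b$. Since $\eps(\cdot)$ is nondecreasing, $\sum\eps_i\le2b\DD\le1/100$. Starting from $\varrho_0:=R$ and $k_0:=\log M$, choose
\[
\varrho_{i+1}:=\varrho_i-r_i/A,\qquad k_{i+1}\in(k_i,\log M']\quad\text{with}\quad h(e^{k_{i+1}})=e^{c_0\eps_i}h(e^{k_i}).
\]
This is possible because $h$ is continuous by \eqref{G}, and $c_0\sum\eps_i\le c_*\DD$. Also $\varrho_i\ge R/2$. As $(2r_i)^b=2^{-i}$, Lemma \ref{half} gives $\mm(k_i,\varrho_i)\le2^{-i}U$ by induction. Hence $\mm(\log M',R/2)=0$. Since $g\ge1/\Lambda$ for $t\ge1$, we get $(|Du_j|-M')_+\to0$ in $L^1(B_{R/2})$, and the assertion follows.
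\end{proof}

\section{Smoothing moduli and proof of Theorems \ref{t1}--\ref{t3} and Corollary \ref{cor}}\label{pf}
\subsection{Proof of Theorem \ref{t3}}
We check that $\eps(r):=\omega(M,r)+r^2M^{-2\sigma}$ is a smoothing modulus above $M$. Let $\eps:=\eps(r)\le1$ and $t\ge M$. Cutting a segment into pieces of length at most $1/\ell$ gives
\[
|\gamma(x,w)-\gamma(y,w)|\le\eps(1+\ell|x-y|)\qquad\text{for }x,y\in\bar B_{2R}.
\]
Define
\[
\hat\gamma(x,w):=\min_{y\in\bar B_{2R}}\{\gamma(y,w)+2\eps\ell|x-y|\},\qquad\xi:=0 .
\]
Then $\gamma-\eps\le\hat\gamma\le\gamma$ and $|D_x\hat\gamma|\le2\eps\ell$. Each function in the minimum is nondecreasing in $w$, and minimum points satisfy $\ell|x-y|\le1$. Hence $0\le\partial_w\hat\gamma\le\Lambda+2$. So Definition \ref{def} holds with $\Lambda_1=\Lambda+2$, and Proposition \ref{lip} gives the first assertion.

Now suppose that $\DD(M_0)<\infty$, and replace $\sigma$ by some $\sigma'\in(\sigma,1)$. For $M\ge M_0$, the new modulus is at most $\omega(M_0,M^{\sigma-\sigma'}r)$. The new $\DD(M)$ therefore tends to zero as $M\to\infty$. If $h$ is unbounded, admissible $M$ and $M'$ exist.\qed

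\subsection{Proof of Theorem \ref{t1}}\label{pt1}
For \eqref{model} we have $g=\cc L'+qat^{q-1}$. For $t\ge1$, the derivative $\partial_w\gamma$ is a convex combination of $\kappa_L:=tL''/L'\in[0,\Lambda]$ and $q-1$. Hence \eqref{G} holds on relatively compact subdomains, after enlarging $\Lambda$, with
\begin{equation}\label{hL}
h=(L')^{\theta_0},\qquad\theta_0:=\min\{1,(q-1)/\Lambda\}.
\end{equation}
This function is unbounded. Let $\omega_\cc$ be the modulus of continuity of $\cc$ on $\bar B_{2R}$. For $t\ge1$ we have $g\gtrsim L'\gtrsim1$, so
\[
|\gamma(x,w)-\gamma(y,w)|\le c\,\omega_\cc(|x-y|)+c|x-y|^\alpha t^{q-1}.
\]
With $\sigma:=(q-1)/\alpha<1$ we get $\omega(1,r)\le c\,\omega_\cc(r)+cr^\alpha$. Thus $\DD(1)<\infty$, and Theorem \ref{t3} applies.\qed

\subsection{Proof of Theorem \ref{t2}}
Again \eqref{G} holds locally, with $h$ as in \eqref{hL}. Fix $B_{2R}\Subset\Omega$. After a cut-off outside $B_{2R}$, we may assume that $a\ge0$ and $\cc\ge1/c$ have finite $C^\alpha$ and $C^\beta$ norms on $\R^n$. By \eqref{range} we can choose $\sigma\in(0,1)$ with
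\begin{equation}\label{sig}
\min\{\sigma\beta,\ \sigma\alpha+1-q\}>\mu-1 .
\end{equation}
All constants below are independent of $M$ and $r$.

Let a subscript $\delta$ denote convolution with an even mollifier at scale $\delta$. Then
\[
|a_\delta-a|+\delta|\partial_\delta a_\delta|+\delta^2|\partial_\delta Da_\delta|+\delta^2|D^2a_\delta|\le c\delta^\alpha,\qquad|Da_\delta|^2\le c\delta^{\alpha-2}a_\delta .
\]
The first bound holds because each operator on the left annihilates affine functions. The second follows from $a_\delta\ge0$ and Taylor's formula. The same bounds hold for $\cc$, with $\beta$ in place of $\alpha$. For $t\ge1$ we take $\delta:=1/\ell$ and set
\[
\hat g:=\cc_\delta L'+qa_\delta t^{q-1},\qquad\vartheta:=\frac{qa_\delta t^{q-1}}{\hat g},\qquad\xi:=D_x\log\hat g,\qquad\epsilon(t):=\delta^\beta+\delta^\alpha t^{q-1}.
\]
By \eqref{sig} we have $\epsilon\le2$ and $-\partial_w\epsilon\approx\epsilon$. Since $g,\hat g\gtrsim L'\gtrsim1$, the bounds above give
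\[
|\log\hat g-\gamma|\le c\epsilon,\qquad|\xi|^2+|D_x\xi|\le c\epsilon\ell^2,\qquad|D_x\vartheta|^2\le c\epsilon\ell^2\vartheta .
\]
Moreover,
\[
\partial_w\log\hat g=\kappa_L(1-\vartheta)+(q-1)\vartheta+\mathcal R,\qquad\mathcal R:=-\sigma\delta\,\frac{L'\partial_\delta\cc_\delta+qt^{q-1}\partial_\delta a_\delta}{\hat g},
\]
where $|\mathcal R|\le c\epsilon$ and $|D_x\mathcal R|\le c\epsilon\ell$. Differentiating in $x$, we get $|\partial_w\xi|^2\le c\epsilon\ell^2(\vartheta+\epsilon)$.

For a large constant $c_2$, the function $\hat\gamma:=\log\hat g-c_2\epsilon$ satisfies $(q-1)\vartheta\le\partial_w\hat\gamma\le c$ and $D_x\hat\gamma=\xi$. Since $\epsilon(t)\le\epsilon(M)$ for $t\ge M$, we conclude that
\[
\eps(r):=c\big(r^\beta M^{-\sigma\beta}+r^\alpha M^{q-1-\sigma\alpha}\big)\ge r^2M^{-2\sigma}
\]
is a smoothing modulus above $M$, with $\Lambda_1$ independent of $M$.

By \eqref{sig}, $\int_0^1\eps(r)\dd r/r=o(M^{1-\mu})$ as $M\to\infty$. On the other hand, along a sequence $M\to\infty$,
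\[
\log\frac{h(\infty)}{h(M)}\ge\theta_0(1-L'(M))\ge\frac{M^{1-\mu}}c .
\]
So Proposition \ref{lip} applies for some $M$ and some finite $M'$.\qed

\subsection{Proof of Corollary \ref{cor}}
This is the standard freezing argument. We work in a ball where $|Du|\le T$, so that $u$ solves the Euler--Lagrange system there. Changing $L$ on $(2T,\infty)$ does not affect this system. We may thus assume that $\varphi(t):=\cc(x_0)L(t)+a(x_0)t^q$ satisfies the hypotheses of Lemma \ref{dsv}, uniformly in $x_0$.

Let $v$ minimize $\int_{B_s(x_0)}\varphi(|Dv|)\dx$ with boundary datum $u$. By minimality, the averages of $|Dv|$ and $|V(Dv)|^2$ are at most $c$. Let $\alpha_0\in(0,1]$ be a common H\"older exponent of $\cc$ and $a$. Testing the two systems with $u-v$ gives
\[
\fint_{B_s}|V(Du)-V(Dv)|^2\dx\le cs^{\alpha_0}\fint_{B_s}|Du-Dv|\dx\le cs^{\alpha_0}.
\]
With $\varrho:=s^{1+\alpha_0/(2n)}$, Lemma \ref{dsv} then yields, for some $\delta_1>0$,
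\[
\fint_{B_\varrho}\fint_{B_\varrho}|V(Du(x))-V(Du(y))|^2\dx\dd y\le c(\varrho/s)^{\delta_0}+c(s/\varrho)^ns^{\alpha_0}\le c\varrho^{\delta_1}.
\]
For some $m\ge2$ we have $\varphi''(t)\ge t^{m-2}/c$ on $(0,2T]$, uniformly in $x_0$. Hence $|z_1-z_2|^m\le c|V(z_1)-V(z_2)|^2$ for $|z_1|,|z_2|\le T$. Campanato's characterization of H\"older continuity completes the proof.\qed

\section{Sharpness and Theorems \ref{t4}--\ref{t5}}\label{sharp}
\subsection{Proof of Theorem \ref{t4}}
There is no Lavrentiev gap to exploit, so we construct a discontinuous subsolution. We first prescribe a function whose level lines meet at the origin, and then choose $a$ to match it. The notation of this subsection is independent of the previous sections.

For the first integrand, fix any $\theta\in(0,1-\alpha)$. In both cases $L$ is strictly convex, and $\Phi(j):=L'(e^j)$ satisfies
\begin{equation}\label{Phi}
1\le\Phi(j)\le cj^\theta,\qquad j|\Phi'(j)|+j^2|\Phi''(j)|\le c\Phi(j)\qquad\text{for large }j .
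\end{equation}
Choose $\delta>0$ with $\alpha':=\alpha(1+\delta)<1-\theta$. Let $B:=B_{r_0}(0)\subset\R^2$ and $B^+:=B\cap\{x_2>0\}$. The radius $r_0$ will be small, and constants do not depend on it. Set
\[
r:=|x|,\qquad j:=\log(1/r),\qquad K:=\Phi(j)+j^{-\alpha'},\qquad m:=rj^{-5}.
\]
Since $j$ is harmonic, \eqref{Phi} gives
\begin{equation}\label{K}
\begin{gathered}
1\le K\le cj^\theta,\qquad r|DK|+r^2|D^2K|\le cK/j,\\
r^2|\Delta K|\le cK/j^2,\qquad|Dm|+r|D^2m|\le cj^{-5}.
\end{gathered}
\end{equation}

\subsubsection*{Step 1: the profile}
Let $\rho(s):=\exp(-(s-1)^{-1/\delta})$ for $s>1$ and $\rho(s):=0$ for $s\le1$. The equation
\begin{equation}\label{v}
x_2/K=mv+\rho(v)
\end{equation}
defines a smooth function $v\colon\overline{B^+}\setminus\{0\}\to[0,2)$. We have $v=0$ on $\{x_2=0\}$. We also have $v>1$ on the cone $\{x_2>r/2\}$, because $Km<r/2$. Differentiating \eqref{v}, we find
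\[
Dv=\frac V{K^2P},\qquad V:=Ke_2-x_2DK-vK^2Dm,\qquad P:=m+\rho'(v).
\]
By \eqref{K} we have $|V-Ke_2|\le cK/j$, so that $t:=|Dv|\approx1/(KP)$.

On $(1,2)$ we have $\rho'=\delta^{-1}\rho\log^{1+\delta}(1/\rho)$ and $|\rho''|\le c\rho'\log^{1+\delta}(1/\rho)$. Since $\rho(v)\le r/K$, it follows that
\begin{equation}\label{P}
\rho(v)\le cP,\qquad rj^{-5}\le KP\le crj^{1+\delta},\qquad|\rho''(v)|\le cj^{1+\delta}P .
\end{equation}
For the last bound, note that $\log(1/\rho(v))\le2j$ if $\rho(v)\ge r^2$, while otherwise $|\rho''(v)|\le cr^{3/2}\le cm$. From \eqref{P} we get
\begin{equation}\label{t}
\frac1{crj^{1+\delta}}\le t\le\frac{cj^5}r,\qquad\text{and so}\qquad|\log t-j|\le c\log j .
\end{equation}
Differentiating $V$ and $t=|V|/(K^2P)$, and using \eqref{K}, \eqref{P} and \eqref{t}, we obtain
\begin{equation}\label{DV}
|DV|\le cj^{\theta-1}(1/r+t)\le cj^{\theta+\delta}t,\qquad|D\log t|\le cj^{1+\delta}t .
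\end{equation}

\subsubsection*{Step 2: the stress}
By \eqref{K}, \eqref{v} and \eqref{P} we have $|x\cdot V|\le c(Kx_2+K^2m)\le cK^2P$. This means that $|x\cdot Dv|\le c$. As $m$ is radial,
\[
|\diver V|=\big|x_2\Delta K+K^2Dv\cdot Dm+v\diver(K^2Dm)\big|\le\frac{cK}{j^2r}.
\]
Let $\chi:=A/\log(1/(r+x_2))$, where $A>0$. The vector $D(r+x_2)$ has length at most $2$ and second component at least $1$. Hence $V\cdot D\chi\ge AK/(cj^2r)$. We fix $A$ large, and then take $r_0$ so small that $\chi\le1$. The field $\Sigma:=(1+\chi)V$ then satisfies
\begin{equation}\label{sub}
\diver\Sigma\ge0\qquad\text{in }B^+ .
\end{equation}
Moreover $\big||\Sigma|-K\big|\le cj^{\theta-1}$ and $|D\Sigma|\le cj^{\theta+\delta}t$.

\subsubsection*{Step 3: the coefficient}
By \eqref{Phi} and \eqref{t} we have $|L'(t)-\Phi(j)|\le cj^{\theta-1}\log j$ and $tL''(t)\le cj^{\theta-1}$. Since $\alpha'<1-\theta$, for small $r_0$ we obtain, using also \eqref{DV},
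\[
Y:=|\Sigma|-L'(t)\approx j^{-\alpha'},\qquad|DY|\le cj^{\theta+\delta}t\le cj^{1+\delta}tY .
\]
Let $d:=Y^{1/\alpha}/t$. As $Y^{1/\alpha}\approx j^{-1-\delta}$, estimates \eqref{t} and \eqref{DV} give
\[
0<d\le cr,\qquad|Dd|\le cd\big(|DY|/Y+|D\log t|\big)\le c .
\]
So $d$ is Lipschitz on the convex set $B^+$. We extend $d$ evenly and $v$ oddly across $\{x_2=0\}$, and define $a:=d^\alpha/q$. Then $a\in C^{0,\alpha}(B)$, and $a$ vanishes only at the origin. Since $q-1=\alpha$, we have $|\Sigma|=L'(t)+qat^{q-1}$. Therefore, with $F(x,z):=L(|z|)+a(x)|z|^q$,
\[
\Sigma=\partial_zF(x,Dv)\qquad\text{in }B^+ .
\]
Finally, $t+F(x,Dv)\le t(1+|\Sigma|)\le cj^6/r$ is integrable. Thus $v\in W^{1,1}(B)$ and $\mathcal L(v;B)<\infty$.

\subsubsection*{Step 4: comparison}
Let $u$ minimize $\mathcal L(\cdot;B)$ in $v+W^{1,1}_0(B)$. It exists by superlinearity and is unique by strict convexity. Hence $u$ is odd in $x_2$, and $|u|\le2$ by truncation. It follows that $\phi:=(v-u)_+\mathbf 1_{B^+}$ is bounded and belongs to $W^{1,1}_0(B^+)$.

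By convexity $|\Sigma||Du|\le F(x,Du)+t|\Sigma|$, so $\Sigma\cdot D\phi$ is integrable. We test \eqref{sub} with $\phi$ times a cut-off function that vanishes on $B_s$ and equals one outside $B_{2s}$. The term containing the gradient of the cut-off is $O(s\log(1/s))$. Letting $s\to0$ gives $\int_{B^+}\Sigma\cdot D\phi\dx\le0$. By convexity again,
\[
\mathcal L(u;B)-\mathcal L(u+\phi;B)=\int_{\{\phi>0\}}F(x,Du)-F(x,Dv)\dx\ge-\int_{B^+}\Sigma\cdot D\phi\dx\ge0 .
\]
Uniqueness forces $\phi=0$. Thus $u>1$ almost everywhere on $\{x_2>r/2\}$, and $u<-1$ almost everywhere on $\{x_2<-r/2\}$.\qed

\subsection{Proof of Theorem \ref{t5}}
Let $g=\cc L'+qat^{q-1}$. For $0<|x_1|<1$, the equation $g(x,t)=1$ has a unique solution $t=t(x_1)>0$. In the first case $q|x_1|^\alpha t^{q-1}\le\Lambda t^{1-\mu}$, so $t\le c|x_1|^{-\alpha/(q+\mu-2)}$. In the second case $|x_1|^\beta/2\le\Lambda t^{1-\mu}$, so $t\le c|x_1|^{-\beta/(\mu-1)}$. In both cases $t(\cdot)$ is integrable. Since $f(x,t(x_1))\le t(x_1)$, the function
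\[
u(x):=\operatorname{sgn}x_1+\int_0^{x_1}t(s)\dd s
\]
is bounded and has finite energy.

By convexity $f(x,|z|)\ge f(x,t(x_1))+z_1-t(x_1)$ for all $z\in\R^n$. Also $g(x,\infty)\ge1$, with equality on $\{x_1=0\}$. Hence, if $v-u$ has compact support in a ball $B$,
\[
\mathcal L(v;B)-\mathcal L(u;B)\ge D_1(v-u)(B)=0 .
\]
So $u$ is a local minimizer.\qed

\end{document}
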